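\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Cyclicity in weighted Bergman type spaces]
{Cyclicity in weighted Bergman type spaces:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of the Borichev--El-Fallah--Hanine
criterion for the cyclicity of the atomic singular inner function.
Both implications come from one explicit sequence of linear fractional
functions.
\end{abstract}
\maketitle

\section{Introduction}

Consider a Banach space $X$ of functions analytic in the unit disc $\DD$,
on which multiplication by $z$ acts boundedly. For $f\in X$ we write $[f]$
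for the closure in $X$ of the set $\{qf: q\text{ is a polynomial}\}$, and
we call $f$ cyclic when $[f]=X$.

Throughout, a \emph{weight} is a continuous non-increasing function
$\Lambda:(0,1]\to(0,\infty)$. It determines the spaces
\begin{gather*}
\B_\Lambda^{\infty,0}=\Bigl\{f\in\mathrm{Hol}(\DD):
\lim_{|z|\to1}|f(z)|e^{-\Lambda(1-|z|)}=0\Bigr\},\\
\B_\Lambda^{p}=\Bigl\{f\in\mathrm{Hol}(\DD):
\int_\DD|f(z)|^pe^{-p\Lambda(1-|z|)}\,dA(z)<\infty\Bigr\},
\qquad 1\le p<\infty,
\end{gather*}
where $dA$ is area measure. The norm of $f$ is that of
$f(z)e^{-\Lambda(1-|z|)}$ in $L^\infty(\DD)$ and in $L^p(\DD)$,
respectively.

The cyclicity of the singular inner function
$$
S(z)=e^{-\frac{1+z}{1-z}}
$$
in spaces of this kind was studied by Keldysh \cite{KE} in 1945 and by
Beurling \cite{B} in 1964. In 1974 Nikolski \cite[Section 2.6]{NN} showed
that, under additional growth and convexity assumptions on $\Lambda$, the
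answer is governed by the condition
\begin{equation}
\int_0^1\sqrt{\frac{\Lambda(t)}{t}}\,dt=\infty.
\label{main}
\end{equation}
Borichev, El-Fallah, and Hanine \cite[Theorems 1 and 2]{BEH} removed these
assumptions. Our purpose is to give a simpler proof of their two results:

\begin{theo}
For every weight $\Lambda$, condition \eqref{main} is necessary and
sufficient for $S$ to be a cyclic element of $\B_\Lambda^{\infty,0}$.
\label{t1}
\end{theo}

\begin{theo}
For every weight $\Lambda$ and every $p\in[1,\infty)$, condition
\eqref{main} is necessary and sufficient for $S$ to be a cyclic element of
$\B_\Lambda^{p}$.
\label{t2}
\end{theo}

In \cite{BEH} the sufficiency is obtained by the resolvent transform
method. That proof uses the Ahlfors--Carleman estimate of harmonic measure,
a version of Levinson's theorem, and a result of El-Fallah, Kellay, and
Seip \cite{EKS} based on the corona theorem. The necessity is deduced there
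from Nikolski's theorem. None of these results is used below. We attach to
$\Lambda$ a sequence of linear fractional functions $g_k$. If \eqref{main}
holds, the exponentials of their rescaled partial sums are approximate
inverses of $S$. If \eqref{main} fails, the series $\sum g_k$ converges and
produces a self-map of the disc; Jensen's inequality then shows that $S$
is not cyclic.

Several ideas are borrowed. The splitting of a singular mass among many
scales goes back to Roberts \cite{R}, and portions proportional to the terms
of a divergent series appear in \cite{EKS}. The work closest to our
sufficiency proof is that of Bergqvist, Limani, and Malman \cite{BLM}. They
replaced the corona theorem by explicit exponentials of smoothed measures,
estimating the coarse scales by size and the fine scales by cancellation,
and we follow this plan. Their results give the cyclicity of $S$ for
doubling weights with $\int_0^1\Lambda(t)\,dt=\infty$, a condition strictly
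stronger than \eqref{main}. We reach \eqref{main}, for all weights, thanks
to the choice of $g_k$: the sizes telescope to $\Lambda$, and the errors
are absorbed by a small fraction of $\log|S|$. Our necessity proof is a
variant of the method of Keldysh \cite{KE}, \cite[Section 2.8]{NN}, in
which polynomials are estimated on a curve touching the circle
$\T=\partial\DD$ at the point $1$. Here the curve comes with an explicit
analytic parametrization, so that no harmonic measure has to be estimated.

It is remarked in \cite{BLM} that the method of \cite{BEH} does not seem
to extend to arbitrary bounded zero-free functions. The present proof
does, by averaging over rotations (Theorem~\ref{t3}). The non-radial spaces
treated in the second part of \cite{BEH} are not considered here.

Section~\ref{s2} contains the estimates on $g_k$ and on their partial
sums, and Section~\ref{s3} contains the construction of the self-map.
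Theorems~\ref{t1} and \ref{t2} are deduced in Section~\ref{s4}. The
extension to other zero-free functions is given in Section~\ref{s5}.

\section{Auxiliary estimates}
\label{s2}

Given a weight $\Lambda$, define numbers $b_k\ge0$ by
\begin{equation}
b_0^2+\dots+b_n^2=\Lambda(4^{-n}),\qquad n\ge0,
\label{b}
\end{equation}
and set
$$
m_k=2^{-k}b_k,\qquad\qquad
g_k(w)=\frac{b_k^2\,w}{w+2^kb_k},\quad \Re w>0.
$$
Note that $m_0=\sqrt{\Lambda(1)}>0$.

\begin{lem}
Condition \eqref{main} is equivalent to $\sum_{k\ge0}m_k=\infty$.
\label{l1}
\end{lem}

\begin{proof}
The integral of $t^{-1/2}$ over $[4^{-n-1},4^{-n}]$ equals $2^{-n}$. Since
$\Lambda$ is monotone, \eqref{main} is equivalent to
$\sum_n2^{-n}\sqrt{\Lambda(4^{-n})}=\infty$. By \eqref{b},
$$
b_n\le\sqrt{\Lambda(4^{-n})}\le b_0+\dots+b_n,
$$
so the last sum lies between $\sum_km_k$ and $2\sum_km_k$.
\end{proof}

\begin{lem}
For $k\ge0$ and $\Re w>0$ we have
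\begin{enumerate}
\item[(a)] $|g_k(w)|\le\min(b_k^2,\,m_k|w|)$;
\item[(b)] $|g_k(w)-m_kw|\le4^{-k}|w|^2$;
\item[(c)] $\Re g_k(w)>0$ if $b_k>0$, and
$\Re g_k(w)\ge4^{-k-1}|w|^2$ if $|w|\le2^kb_k$.
\end{enumerate}
\label{l2}
\end{lem}

\begin{proof}
If $b_k=0$, then $g_k=0$ and there is nothing to prove. Otherwise, (a) and
(b) follow from the inequality $|w+2^kb_k|\ge\max(|w|,2^kb_k)$ and the
identity
$$
g_k(w)-m_kw=-\frac{m_kw^2}{w+2^kb_k},
$$
while (c) follows from
\[
\Re g_k(w)=b_k^2\,\frac{|w|^2+2^kb_k\Re w}{|w+2^kb_k|^2}.\qedhere
\]
\end{proof}

From now on we write
$$
\zeta=\zeta(z)=\frac1{1-z},\qquad\text{so that}\qquad S=e^{1-2\zeta}.
$$
Since $1-|z|\le\Re(1-z)$, we have
\begin{equation}
(1-|z|)\,|\zeta|^2\le\Re\zeta,\qquad z\in\DD.
\label{z}
\end{equation}

\begin{proposition}
Suppose that the weight $\Lambda$ satisfies \eqref{main}, and set
$$
h_N(z)=\sum_{k=0}^Ng_k\bigl(\varepsilon_N\zeta(z)\bigr),\qquad
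\varepsilon_N=\frac1{m_0+\dots+m_N}.
$$
Then the $h_N$ are rational functions with no poles in $\overline\DD$, they
tend to $\zeta$ locally uniformly in $\DD$, and for all large $N$ we have
$$
\Re\bigl(h_N(z)-\zeta(z)\bigr)\le\Lambda(1-|z|),\qquad z\in\DD.
$$
\label{p1}
\end{proposition}

\begin{proof}
Write $\varepsilon=\varepsilon_N$. By Lemma~\ref{l1}, $\varepsilon\to0$ as
$N\to\infty$. The rational function $h_N$ is bounded in $\DD$ by
Lemma~\ref{l2}(a), so it has no poles in $\overline\DD$. By the choice of
$\varepsilon$,
\begin{equation}
h_N-\zeta=\sum_{k=0}^N\bigl(g_k(\varepsilon\zeta)-m_k\varepsilon\zeta\bigr).
\label{sum}
\end{equation}
Thus Lemma~\ref{l2}(b) gives $|h_N-\zeta|\le2\varepsilon^2|\zeta|^2$, which
proves the convergence.

Now fix $z\in\DD$ and take $n\ge0$ with $4^{-n-1}<1-|z|\le4^{-n}$. For
$k\le n$ we bound the real part of the $k$-th term in \eqref{sum} by
$b_k^2-m_k\varepsilon\Re\zeta$, using Lemma~\ref{l2}(a). For $k>n$ we bound
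it by $4^{-k}\varepsilon^2|\zeta|^2$, using Lemma~\ref{l2}(b). Of the
non-positive terms $-m_k\varepsilon\Re\zeta$ we keep only the one with
$k=0$. Since $\sum_{k>n}4^{-k}\le2(1-|z|)$, relations \eqref{b} and
\eqref{z} give
\begin{align*}
\Re(h_N-\zeta)
&\le\Lambda(4^{-n})-m_0\varepsilon\Re\zeta+2\varepsilon^2(1-|z|)|\zeta|^2\\
&\le\Lambda(1-|z|)-\varepsilon(m_0-2\varepsilon)\Re\zeta.
\end{align*}
This is at most $\Lambda(1-|z|)$ as soon as $\varepsilon\le m_0/2$.
\end{proof}

\section{An auxiliary self-map of the disc}
\label{s3}

We denote by $\sigma$ the normalized Lebesgue measure on $\T$.

\begin{proposition}
Suppose that the weight $\Lambda$ is unbounded and does not satisfy
\eqref{main}. Then there is a continuous map
$\varphi:\overline\DD\setminus\{1\}\to\DD$, analytic in $\DD$, such that
\begin{equation}
\int_\T\Lambda(1-|\varphi|)\,d\sigma<\infty,
\label{int}
\end{equation}
and, for every polynomial $q$,
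\begin{equation}
\log|(qS)(\varphi(0))|\le-1+\int_\T\log|(qS)\circ\varphi|\,d\sigma.
\label{jen}
\end{equation}
\label{p2}
\end{proposition}

\begin{proof}
By Lemma~\ref{l1}, there is $K\ge1$ with $\sum_{k\ge K}m_k\le1/64$. On
$\overline\DD\setminus\{1\}$, where $\Re\zeta\ge1/2$, we set
$$
H=64\sum_{k\ge K}g_k(\zeta),\qquad \varphi=1-\frac1{\zeta+H}.
$$
By Lemma~\ref{l2}(a), the series converges locally uniformly on this set,
and $|H|\le|\zeta|$. Since $\Lambda$ is unbounded, $b_k>0$ for some
$k\ge K$, and so $\Re H>0$. Therefore,
\begin{equation}
1-|\varphi|^2=\frac{2\Re(\zeta+H)-1}{|\zeta+H|^2}
\ge\frac{\Re H}{2|\zeta|^2}>0,
\label{phi}
\end{equation}
and $\varphi$ takes its values in $\DD$.

Consider the sets
$$
J_k=\bigl\{z\in\T\setminus\{1\}:1-|\varphi(z)|<4^{1-k}\bigr\},
\qquad k\ge0.
$$
A point $z\in\T\setminus\{1\}$ with $4^{-n}\le1-|\varphi(z)|<4^{1-n}$
belongs to $J_0,\dots,J_n$, and by \eqref{b} it satisfies
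$\Lambda(1-|\varphi(z)|)\le b_0^2+\dots+b_n^2$. Hence,
$$
\int_\T\Lambda(1-|\varphi|)\,d\sigma\le\sum_{k\ge0}b_k^2\,\sigma(J_k).
$$
Let $k\ge K$ and $b_k>0$. Wherever $|\zeta|\le2^kb_k$, estimate \eqref{phi}
and Lemma~\ref{l2}(c) give
$$
1-|\varphi|\ge\frac{\Re H}{4|\zeta|^2}\ge16\cdot4^{-k-1}=4^{1-k}.
$$
Thus $J_k$ is contained in the arc $\{z\in\T:|1-z|<(2^kb_k)^{-1}\}$, whose
$\sigma$-measure is at most $(2^kb_k)^{-1}$. So $b_k^2\sigma(J_k)\le m_k$,
and \eqref{int} follows.

Next, each $g_k(\zeta(z))=b_k^2/(1+2^kb_k(1-z))$ is analytic in a
neighborhood of $\overline\DD$ and has non-negative real part on $\T$. By
the mean value property and monotone convergence,
$\int_\T\Re H\,d\sigma=\Re H(0)$. Since $\zeta\circ\varphi=\zeta+H$, we
have $S\circ\varphi=Se^{-2H}$. As $S(0)=e^{-1}$ and $|S|=1$ on
$\T\setminus\{1\}$, we obtain
$$
\log|S(\varphi(0))|=-1-2\Re H(0)=-1+\int_\T\log|S\circ\varphi|\,d\sigma.
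$$
Adding Jensen's inequality
$\log|q(\varphi(0))|\le\int_\T\log|q\circ\varphi|\,d\sigma$ for the bounded
analytic function $q\circ\varphi$, we get \eqref{jen}.
\end{proof}

\section{Proofs of Theorems~\ref{t1} and \ref{t2}}
\label{s4}

We prove the two theorems together. Let $X$ be either
$\B_\Lambda^{\infty,0}$ or $\B_\Lambda^p$. If $\Lambda$ is bounded, then
\eqref{main} fails and $\B_\Lambda^{\infty,0}=\{0\}$ does not contain $S$,
so Theorem~\ref{t1} is trivial. In all remaining cases $H^\infty$ is
continuously embedded in $X$.

Let us recall why the polynomials are dense in $X$. For $f\in X$ and
$0<r<1$ put $f_r(z)=f(rz)$. The maximum and the $L^p$ means of $|f|$ over
circles centered at $0$ do not decrease with the radius. Hence a thin
annulus adjacent to $\T$ contributes little to $\|f-f_r\|_X$, uniformly in
$r$, and so $f_r\to f$ in $X$ as $r\to1$. Each $f_r$ is a uniform limit of
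polynomials. Consequently, $S$ is cyclic if and only if $1\in[S]$.

\begin{proof}[Sufficiency]
Suppose that \eqref{main} holds; then $\Lambda(0^+)=\infty$. Apply
Proposition~\ref{p1} to the weight $\Lambda/4$, and set
$$
F_N=e^{2h_N-1}S=e^{2(h_N-\zeta)}.
$$
The function $e^{2h_N-1}$ is the uniform limit on $\DD$ of its Taylor
polynomials, so $F_N\in[S]$. Furthermore, $F_N\to1$ locally uniformly in
$\DD$, and for large $N$,
$$
|F_N(z)-1|\,e^{-\Lambda(1-|z|)}\le2e^{-\Lambda(1-|z|)/2},\qquad z\in\DD.
$$
The right-hand side tends to $0$ as $|z|\to1$. Therefore the left-hand side
tends to $0$ uniformly in $\DD$ as $N\to\infty$. Thus $F_N\to1$ in $X$, and
$1\in[S]$.
\end{proof}

\begin{proof}[Necessity]
Suppose that \eqref{main} fails. As in \cite{BEH}, we pass to a larger
weight,
$$
\Lambda^*(t)=\Lambda(t/2)+2\log(2/t).
$$
It is unbounded and, by the subadditivity of the square root, it does not
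satisfy \eqref{main} either. We have
\begin{equation}
|f(z)|\le\|f\|_X\,e^{\Lambda^*(1-|z|)},\qquad f\in X,\ z\in\DD.
\label{pt}
\end{equation}
This is clear for $\B_\Lambda^{\infty,0}$. For $\B_\Lambda^p$ it follows
from the sub-mean value inequality for $|f|^p$ on the disc with center $z$
and radius $(1-|z|)/2$.

Let $\varphi$ be the map given by Proposition~\ref{p2} for $\Lambda^*$.
Assume that $\delta_n=\|q_nS-1\|_X\to0$ for some polynomials $q_n$. By
\eqref{jen} and \eqref{pt},
$$
\log|(q_nS)(\varphi(0))|\le
-1+\int_\T\log\bigl(1+\delta_ne^{\Lambda^*(1-|\varphi|)}\bigr)\,d\sigma.
$$
The left-hand side tends to $0$ by \eqref{pt}. The integrand tends to $0$
on $\T\setminus\{1\}$, and once $\delta_n\le1$ it is dominated by
$1+\Lambda^*(1-|\varphi|)$, which is integrable by \eqref{int}. In the
limit we get $0\le-1$, a contradiction. Hence $1\notin[S]$.
\end{proof}

\section{General zero-free functions}
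\label{s5}

Results of the following type were obtained in \cite{B,NN} under convexity
assumptions, and in \cite{EKS,BLM} for non-integrable $\Lambda$.

\begin{theo}
If a weight $\Lambda$ satisfies \eqref{main}, then every $f\in H^\infty$
without zeros in $\DD$ is cyclic in $\B_\Lambda^{\infty,0}$ and in
$\B_\Lambda^p$, $1\le p<\infty$.
\label{t3}
\end{theo}

\begin{proof}
By the Herglotz representation,
$$
f(z)=c\exp\Bigl(-\int_\T\zeta(\bar\xi z)\,d\mu(\xi)\Bigr)
$$
for a constant $c\ne0$ and a finite measure $\mu\ge0$. Apply
Proposition~\ref{p1} to the weight $\Lambda/(1+2\mu(\T))$, and set
$$
F_N(z)=\exp\int_\T(h_N-\zeta)(\bar\xi z)\,d\mu(\xi).
$$
The quotient $F_N/f$ is analytic in a neighborhood of $\overline\DD$, so
$F_N\in[f]$. Moreover, $F_N\to1$ locally uniformly, and
$|F_N(z)|\le e^{\Lambda(1-|z|)/2}$ for large $N$. As in Section~\ref{s4},
these two properties give $F_N\to1$ in norm, and hence $1\in[f]$.
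\end{proof}

\end{document}
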